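\documentclass[a4paper,10pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\def\Z{\mathbb Z}
\def\Q{\mathbb Q}
\def\C{\mathbb C}
\def\F{\mathbb F}
\def\O{\mathcal O}
\def\X{\mathcal X}
\def\Y{\mathcal Y}
\def\E{\mathcal E}
\def\G{\mathcal G}
\def\tN{\widetilde N}
\DeclareMathOperator{\FM}{FM}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\NS}{NS}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\spe}{sp}

\begin{document}
\title{On Lifting the Fourier-Mukai Partners of K3 Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that every K3 surface over an algebraically closed field of characteristic $p>0$ has a lift to characteristic zero for which specialization is a bijection on Fourier-Mukai partners. There is no condition on the height or on $p$. We also show that every derived autoequivalence of a K3 surface of finite height lifts to an autoequivalence of a Picard preserving lift. Finally, every K3 surface of finite height in characteristic $p$ has a Picard preserving lift with the same twisted partners if and only if $p\ge 11$.
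\end{abstract}
\maketitle
\tableofcontents

\section{Introduction}

A K3 surface is in general not determined by its derived category. Over $\C$, Mukai \cite{Mu} and Orlov \cite{Or} described its Fourier-Mukai partners by Hodge theory, Hosono-Lian-Oguiso-Yau \cite{HLOY} counted them, and Ma \cite{Ma} classified the twisted partners. In odd characteristic, Lieblich-Olsson \cite{LO} proved that there are finitely many partners by lifting them to characteristic zero. Their argument gives an upper bound, since two different partners of the generic fiber may have the same reduction.

This raises the question whether some lift loses no partner under reduction. Srivastava \cite{Sr} showed, for $p>3$, that the canonical lift of an ordinary K3 surface has this property and carries all automorphisms. She also treated finite height when the Picard lattice has rank two and prime discriminant. For ordinary K3 surfaces and $p>2$, Kurama \cite{Ku} proved a relative form of the bijection and lifted all derived equivalences; Moore \cite{Mo} extended the latter result to ordinary Calabi-Yau varieties. Tame twisted partners of ordinary K3 surfaces were counted by Srivastava-Tirabassi \cite{ST}. In finite height, Jang \cite{Jan} lifted weakly tame automorphisms for odd $p$, and Bragg-Yang \cite[Theorem 5.8]{BY} lifted each derived equivalence to one between suitable lifts of its source and target. For an autoequivalence these two lifts may differ.

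In this article we answer the question for all K3 surfaces. Let $k$ be algebraically closed of characteristic $p>0$, and let $W=W(k)$.

\begin{theorem}\label{main}
Every K3 surface $X$ over $k$ has a projective lift over a finite extension $V$ of $W$, with geometric generic fiber $X_{\bar K}$, such that specialization is a bijection
$$\FM(X_{\bar K})\longrightarrow \FM(X).$$
If $X$ has finite height $h$, the lift can be chosen Picard preserving. One can then take $V=W$, except possibly when $h$ is even and either $p=2$, or $p\in\{3,5,11\}$ and $X$ has Picard rank two.
\end{theorem}

A Picard preserving lift as in the theorem need not exist over $W$ (Proposition \ref{ramified}). The first step of the proof is the following.

\begin{theorem}\label{auto}
Let $X$ have finite height $h$. Every autoequivalence of $D^b(X)$ lifts to an autoequivalence of some Picard preserving lift of $X$. If $p\ge13$ or $h$ is odd, one lift over $W$ carries all of them.
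\end{theorem}

The autoequivalences act on the transcendental cohomology of $X$ through a finite group $G$. In characteristic zero the corresponding group is cyclic. In small characteristic $G$ can be non-abelian, and then no Picard preserving lift carries all of $G$. The second step is to show that one well chosen element of $G$ nevertheless makes all the identifications among partners that $G$ makes. For twisted partners this is false, and we determine exactly the characteristics in which it fails.

\begin{theorem}\label{twisted}
Let $X$ have finite height $h$. If $p\ge11$, or $h$ is odd, or the Picard rank is at most two, then $X$ has a Picard preserving lift for which specialization is a bijection on twisted Fourier-Mukai partners. For each $p\le7$ there is a K3 surface of finite height over $k$ with strictly fewer twisted partners than the geometric generic fiber of any of its Picard preserving lifts.
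\end{theorem}

In Section \ref{prelim} we describe specialization in terms of lattices, using the deformation method of \cite{LO}. In Section \ref{autosec} we prove Theorem \ref{auto}. We use the lifts of Nygaard-Ogus \cite{NO}, constructed for all $p$ by Ito-Ito-Koshikawa \cite{IIK}. The idea of recognizing such a lift by its $p$-adic \'etale cohomology is due to Taelman \cite{Ta}, and is used in \cite{Sr} and \cite{BY}. In Section \ref{count} we prove Theorem \ref{main}; our use of spinor norms there follows Miranda-Morrison \cite{MiMo}. Section \ref{twsec} contains the proof of Theorem \ref{twisted}.

\subsection{Conventions and Notations}
A \textbf{lift} of $X$ is a smooth projective scheme $\X$ over a discrete valuation ring $V$ finite over $W$, with an identification of its special fiber with $X$. We put $K=\operatorname{Frac}V$. The lift is \textbf{Picard preserving} if $\Pic(\X)\to\Pic(X)$ is bijective; then $\NS(X_{\bar K})=\NS(X)$. We apply Hodge theory to $X_{\bar K}$ by the Lefschetz principle, as in \cite[\S2]{Sr}.

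Equivalences are exact and linear, hence of Fourier-Mukai type \cite{Or,CS}, and to lift one means to lift its kernel. We write $\FM(X)$ for the set of isomorphism classes of K3 surfaces $Y$ with $D^b(Y)\simeq D^b(X)$. Similarly, $\FM^{tw}(X)$ consists of the pairs $(Y,\beta)$ with $\beta\in\Br(Y)$ and $D^b(Y,\beta)\simeq D^b(X)$. The order of $\beta$ may be divisible by $p$. The \textbf{length} of a finite abelian group is its minimal number of generators, $U$ is the hyperbolic plane, $f_n$ is the $n$-th cyclotomic polynomial and $\phi(n)=\deg f_n$.

\section{Preliminaries on Lifts and Fourier-Mukai Partners}\label{prelim}

For a K3 surface $X$ let $N=\NS(X)$, of rank $\rho$, and let $\tN=\Z\oplus N\oplus\Z$ carry the Mukai pairing. Let $A=\tN^*/\tN=N^*/N$ be the discriminant form and $A_\ell$ its $\ell$-part. A bar denotes the image of an isometry, or of a group, in $O(A)$. Let $O^+(\tN)$ be the group of isometries preserving the orientation of positive planes. For a group $J$ acting on $A$ by isometries put
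$$\Gamma(J)=\{\gamma\in O^+(\tN):\bar\gamma\in\bar J\}.$$
Let $\Gamma_X$ be the image of $\Aut D^b(X)$ in $O(\tN)$. Let $I$ be the set of primitive isotropic vectors of $\tN$, and $I^1$ the set of $v\in I$ with $\langle v,\tN\rangle=\Z$. For an equivalence $\Psi:D^b(Y,\beta)\to D^b(X)$ let $v_\Psi$ be the Mukai vector of $\Psi(\O_y)$, where $y$ is a closed point.

\begin{theorem}[{\cite{Hu,HLOY,HMS,Ma}}]\label{char0}
Let $X$ be a K3 surface over an algebraically closed field of characteristic zero, and $C$ the group of Hodge isometries of its transcendental lattice.
\begin{enumerate}
\item $C$ is finite cyclic and acts faithfully on $H^{2,0}$. An element of order $n$ is annihilated by $f_n$.
\item The autoequivalences induce exactly the orientation preserving Hodge isometries of the Mukai lattice. Hence $\Gamma_X=\Gamma(C)$.
\item The rule $(Y,\beta)\mapsto v_\Psi$ is a bijection of finite sets $\FM^{tw}(X)\to\Gamma(C)\backslash I$, which identifies $\FM(X)$ with $\Gamma(C)\backslash I^1$.
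\item If $A$ has length at most $\rho-2$, then $\FM(X)=\{X\}$.
\end{enumerate}
\end{theorem}

For a lift $\X$ we write $T(\X)$ and $C_\X$ for the transcendental lattice of $X_{\bar K}$ and its group of Hodge isometries. We use two consequences of Matsusaka-Mumford \cite{MM}.

\begin{itemize}
\item[(M1)] If two lifts of twisted K3 surfaces have isomorphic geometric generic fibers, their special fibers are isomorphic. Indeed, a K3 surface is not ruled, so the isomorphism extends over the generic points of the special fibers. These fibers are thus birational, hence isomorphic. The Brauer classes agree because the Brauer group of a regular integral scheme injects into that of its function field.
\item[(M2)] Let $\X,\Y$ be Picard preserving lifts. A Hodge isometry between $H^2(X_{\bar K})$ and $H^2(Y_{\bar K})$ matching ample classes of the special fibers is induced, after a finite extension of $V$, by an isomorphism $\X\cong\Y$. This also uses the Torelli theorem.
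\end{itemize}

If $X$ has finite height $h$, then $\rho\le 22-2h$, so $h\le10$. The space $\mathcal S$ of deformations of $X$ to which all line bundles extend is then formally smooth over $W$, so Picard preserving lifts exist (\cite[\S4]{LM}; see also \cite{Br}).

The next lemma is a variant of \cite[\S\S5--6]{LO}; compare \cite[\S5]{BY}.

\begin{lemma}\label{lift}
Let $\Psi:D^b(Y,\beta)\to D^b(X)$ be an equivalence over $k$. There are three line bundles on $X$ such that, whenever they extend to a lift $\X$, there are a lift $(\Y,\beta_V)$ and an equivalence $D^b(\Y,\beta_V)\to D^b(\X)$ lifting $\Psi$.

Suppose $\beta=0$. Then $\beta_V=0$, and $\Y$ is the only lift of $Y$ for which the untwisted kernel extends to $\Y\times_V\X$. If $\X$ is Picard preserving, so is $\Y$. The same holds over Artinian bases.
\end{lemma}

\begin{proof}
Let $L$ be ample on $Y$, and let $\E$ be a $\beta$-twisted vector bundle of minimal positive rank, with $\E=\O_Y$ if $\beta=0$. By minimality $\E$ is simple. We take the determinants of $\Psi(\O_y)$, $\Psi(\E)$ and $\Psi(\E\otimes L)$.

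Simple perfect complexes on $\X/V$ without negative self-extensions form a $\mathbb G_m$-gerbe over an algebraic space $M$ \cite{Li1}. For such a complex $F$ on $X$, the trace $\Ext^2(F,F)\to H^2(\O_X)$ is Serre dual to $k\to\End(F)$, so it is bijective for every $p$. It sends the obstruction to deforming $F$ to the obstruction for $\det F$. Hence $M$ is smooth over $V$ at $F$ if $\det F$ extends to $\X$.

The map $Y\to M_k$, $y\mapsto\Psi(\O_y)$, is injective and is bijective on tangent spaces, because $\Psi$ is fully faithful. It is therefore an open immersion. The corresponding open subspaces of $M$ over the Artinian quotients of $V$ give compatible deformations $Y_n$, with gerbes and universal kernels. These kernels define equivalences $\Psi_n$ by Nakayama's lemma.

The complexes $\Psi(\E)$ and $\Psi(\E\otimes L)$ deform to all orders. Applying $\Psi_n^{-1}$ gives deformations $\E_n$ of $\E$ and $\E_n'$ of $\E\otimes L$. Then $\det\mathcal Hom(\E_n,\E'_n)$ lifts a positive power of $L$. So the $Y_n$ algebraize to a projective $\Y$, and the $\mathcal End(\E_n)$ algebraize to an Azumaya algebra, whose class is $\beta_V$. The kernels algebraize by \cite[Proposition 3.6.1]{Li1}, applied on the associated Severi-Brauer scheme.

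If $\beta=0$, the Azumaya algebra has rank one. A deformation of $Y$ to which the kernel extends maps to $Y_n$, and this map is an isomorphism by flatness. If $\X$ is Picard preserving, the argument which lifted $\E$ lifts every line bundle on $Y$.
\end{proof}

\begin{lemma}\label{moduli}
If $X$ has finite height, every $v\in I$ is of the form $v_\Psi$.
\end{lemma}

\begin{proof}
Using shifts, tensoring by line bundles and the spherical twist in $\O_X$, we may assume that $v$ has positive rank. Choose a $v$-generic polarization and a Picard preserving lift. The relative moduli space of stable sheaves with vector $v$ is projective \cite{La}, and it is smooth by the trace argument above. Its geometric generic fiber is a K3 surface \cite[Chapter 10]{Hu}, hence so is its special fiber $Y$.

The functor $\Psi$ given by the twisted universal sheaf is bijective on all groups $\Ext^i(\O_y,\O_{y'})$. For $y\ne y'$ both sides vanish, by stability and $v^2=0$. For $y=y'$ this holds in degrees $0$ and $1$ by construction, and then in degree $2$ because $\Ext^1\times\Ext^1\to\Ext^2$ is perfect. So $\Psi$ is fully faithful. It is an equivalence since both Serre functors are $[2]$.
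\end{proof}

\begin{proposition}\label{sp}
Let $\X$ be a Picard preserving lift of a K3 surface $X$ of finite height. Reduction defines a surjection $\spe:\FM^{tw}(X_{\bar K})\to\FM^{tw}(X)$, which restricts to a surjection $\FM(X_{\bar K})\to\FM(X)$. The partners attached to $v,v'\in I$ have the same reduction if and only if $v'\in\Gamma_Xv$.
\end{proposition}

\begin{proof}
Let $\Psi:D^b(Y,\beta)\to D^b(X)$ be an equivalence. By Lemma \ref{lift}, $(Y,\beta)$ is a reduction of the partner of $X_{\bar K}$ attached to $v_\Psi$. By Lemma \ref{moduli} every partner of $X_{\bar K}$ occurs, and by (M1) its reduction is unique. This gives both surjections.

If $\Psi,\Psi'$ have the same source, then $\Psi'\Psi^{-1}$ sends $v_\Psi$ to $v_{\Psi'}$. Conversely, for $\Phi\in\Aut D^b(X)$, the equivalence $\Phi\Psi$ has the same source as $\Psi$ and has vector $\Phi(v_\Psi)$.
\end{proof}

\section{Lifting Derived Autoequivalences in Finite Height}\label{autosec}

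In this section $X$ has finite height $h$. Put $H=H^2_{crys}(X/W)(1)$, with Frobenius $\varphi$, and let $\widetilde H=W\oplus H\oplus W$ be the Mukai crystal. The isocrystal $H[1/p]$ is the sum of parts $H_-,H_0,H_+$ of slopes $-1/h,0,1/h$. Here $H_+$ is the rational Dieudonn\'e module of the formal Brauer group $\widehat{\Br}$, and $H_-$ is dual to it. The algebra $D=\End(H_+)$ is a central division algebra of degree $h$ over $\Q_p$. Its maximal order $\O_D$ is given by the endomorphisms of $\widehat{\Br}$.

\subsection{Lifting One Autoequivalence}

Assume for now that $k=\bar\F_p$, and fix a primitive ample class $\xi$. For a lift $\X$ put $\Lambda(\X)=H^2_{\acute et}(X_{\bar K},\Z_p(1))$ and $\widetilde\Lambda(\X)=\Z_p\oplus\Lambda(\X)\oplus\Z_p$. Kisin's theory gives an additive functor $\mathbb M$ which sends a Galois stable lattice in a crystalline representation to a $W$-lattice in its $D_{crys}$. We have $\mathbb M(\Z_p)=W$, and $\mathbb M(\Lambda(\X))=H$ under the crystalline comparison isomorphism (\cite[Theorem 14.6]{BMS}, \cite[\S11]{IIK}).

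\begin{theorem}[{Ito-Ito-Koshikawa \cite[\S7]{IIK}, outlined in \cite[\S1.5]{IIK}}]\label{IIK}
Choose a model of $(X,\xi)$ over a sufficiently large finite field $\F_q$. Let $\G$ be a lift of its formal Brauer group to the integers of a finite totally ramified extension of $W(\F_q)[1/p]$. Then $(X,\xi)$ has a lift $\X$ with
$$\Lambda(\X)=(\Lambda_-\oplus\Lambda_+)\perp\Lambda_0 .$$
Here $\Lambda_-=T_p\G$ and $\Lambda_+=(T_p\G)^\vee$ are isotropic and dual to each other, the Galois action on $\Lambda_0$ is trivial, and $D_{crys}(\Lambda_+[1/p])=H_+$ by Dieudonn\'e theory.
\end{theorem}

In \cite{IIK} the lattice constructed in this form is the Kuga-Satake lattice $\widetilde L_x$ recalled below. The complement of the primitive cohomology in $\widetilde L_x$ is Galois invariant. So the unimodular lattice $\Lambda_-\oplus\Lambda_+$ lies in the primitive cohomology and splits off $\Lambda(\X)$, as stated.

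\begin{lemma}\label{unique}
Let $\X,\X'$ be lifts of $(X,\xi)$ over $V$. If a Galois isomorphism $\Lambda(\X')\to\Lambda(\X)$ induces the identity of $H[1/p]$, then $\X'\cong\X$ as lifts.
\end{lemma}

\begin{proof}
We recall the integral Kuga-Satake construction from \cite[\S5]{MP}, \cite{KM} and \cite[\S\S4--6]{IIK}. One embeds the primitive K3 lattice into a lattice $\widetilde L$ which is self-dual at $p$, with complement $E$. Over the deformation ring of $(X,\xi)$ there is an abelian scheme $\mathcal A$ with the following properties at each $V$-point $x$.
\begin{itemize}
\item[(a)] The point $x$ is determined by the deformation $\mathcal A_x[p^\infty]$ of $\mathcal A_k[p^\infty]$.
\item[(b)] The lattice $B_x=H^1_{\acute et}(\mathcal A_{x,\bar K},\Z_p)$ carries Galois invariant tensors whose crystalline realizations do not depend on $x$. With them it is isomorphic to the Clifford module of $\widetilde L\otimes\Z_p$ with the tensors defining $\mathrm{GSpin}(\widetilde L)$.
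\item[(c)] The associated quadratic lattice $\widetilde L_x$ is obtained by gluing $E\otimes\Z_p$ to $\xi^\perp\subset\Lambda(\X_x)$, whose discriminant group is trivialized by $\xi$. The gluing, and the induced identification of isocrystals, do not depend on $x$.
\item[(d)] The Hodge filtration of $\mathcal A_{x,K}$ is the image of Clifford multiplication by the Hodge line of $\X_{x,K}$.
\end{itemize}

Let $x,x'$ be our two points. They have the same Hodge line. By (d), the identity of $H^1_{crys}(\mathcal A_k)[1/p]$ comes from a Galois isomorphism $u:B_{x'}[1/p]\to B_x[1/p]$. By (b) we may regard $u$ as an element of $\mathrm{GSpin}(\widetilde L)(\Q_p)$. By (c) and the hypothesis, its image in $SO(\widetilde L)(\Q_p)$ is integral. Since $\mathrm{GSpin}(\Z_p)\to SO(\Z_p)$ is onto, $p^nu$ maps $B_{x'}$ isomorphically onto $B_x$ for some $n$.

By Tate's theorem $p^nu$ comes from an isomorphism of $p$-divisible groups over $V$. Its reduction is multiplication by $p^n$, so $n=0$. Now (a) gives $x=x'$.
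\end{proof}

We now allow arbitrary $k$ again.

\begin{proposition}\label{one}
Every $\Phi\in\Aut D^b(X)$ lifts to an autoequivalence of a Picard preserving lift of $X$.
\end{proposition}

\begin{proof}
In the first three steps $k=\bar\F_p$.

\emph{Step 1: $\Phi$ preserves $\widetilde H$.} Let $\X$ be any Picard preserving lift. Lemma \ref{lift} lifts $\Phi$ to an equivalence $D^b(\X')\to D^b(\X)$. In characteristic zero equivalences respect the integral Mukai lattices. So we get a Galois isomorphism
\begin{equation}\label{gal}
\widetilde\Lambda(\X')\longrightarrow\widetilde\Lambda(\X)
\end{equation}
inducing $\Phi$ on $\widetilde H[1/p]$. Applying $\mathbb M$ gives $\Phi(\widetilde H)=\widetilde H$.

\emph{Step 2: choice of the lift.} Let $g=\Phi|_{H_+}\in D^\times$. By Step 1, $g$ is a unit in the ring of integers $\O_F$ of the field $F=\Q_p(g)$. Take $q$ so large that $\Phi$ is defined over $\F_q$. Then $\O_F$ commutes with the $q$-Frobenius, so $\widehat{\Br}$ is a one-dimensional formal $\O_F$-module over $\F_q$. Such a module lifts to a formal $\O_F$-module $\G$ over the integers of $F\cdot W(\F_q)[1/p]$ \cite[\S1]{Dr}. Let $\X$ be given by Theorem \ref{IIK}. Applying $\mathbb M$ to the decomposition of $\Lambda(\X)$ shows that $\Lambda_0=H^{\varphi=1}$.

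This lift is Picard preserving. Indeed, for $L\in\Pic(X)$ the class $c_1(L)\in\Lambda_0$ is orthogonal to the Hodge line, which lies in $H_+\otimes K$. So some $L^{p^n}$ lifts \cite[Theorem 3.8]{BO}. The class of the lift is $p^nc_1(L)$, which is divisible by $p^n$ in $\Lambda(\X)$, hence in $\NS(X_{\bar K})$. Thus $\NS(X_{\bar K})=\NS(X)$. The Galois action on this group is trivial and $\X$ has a section, so all these line bundles come from $\X$.

\emph{Step 3: $\Phi$ lifts to $\X$.} Define an automorphism $\theta$ of $\widetilde\Lambda(\X)$ as follows. On $\Lambda_+$ it is $g$, acting through $\G$. On $\Lambda_-$ it is the contragredient. On $\Z_p\oplus\Lambda_0\oplus\Z_p=\widetilde H^{\varphi=1}$ it is $\Phi$. Then $\theta$ is Galois equivariant and induces $\Phi$ on $\widetilde H[1/p]$.

The composite of \eqref{gal} with $\theta^{-1}$ therefore induces the identity of $\widetilde H[1/p]$. It restricts to an isomorphism $\Lambda(\X')\to\Lambda(\X)$, and Lemma \ref{unique} gives $\X'\cong\X$.

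\emph{Step 4: arbitrary $k$.} Choose a basis $L_1,\dots,L_\rho$ of $\Pic(X)$ with $L_1$ ample. Consider the stack of K3 surfaces $Z$ with $\rho$ line bundles, the first ample, and a perfect complex on $Z\times Z$ without negative self-extensions. It is algebraic and locally of finite type over $\Z$ \cite{Li1}. Choose a smooth affine chart $S$ and a point $s\in S(k)$ above $(X,L_i,\Phi)$. Let $S'$ be the schematic closure of $S_\Q$ in $S$, and $B$ the closure of the image of $s$.

On a dense open subset of $B$, the surface has finite height and the complex defines an equivalence. By Steps 1--3 and smoothness of the chart, the closed points of this subset lie in $S'$. They are dense in $B$, so $s\in S'(k)$. As $S'_W$ is flat and of finite type over $W$, the point $s$ extends to a point over a finite extension of $W$. This is the required lift.
\end{proof}

\subsection{The Action on Transcendental Cohomology}

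For $\ell\neq p$ let $T_\ell=N^\perp\subset H^2_{\acute et}(X,\Z_\ell(1))$, and let $T^p=\prod_{\ell\ne p}T_\ell$. We define $G=G_X$ to be the image of $\Aut D^b(X)$ in $O(T^p)$. It contains $-1$, the image of the shift. For a Picard preserving lift we have $T(\X)\otimes\Z_\ell=T_\ell$, so $C_\X$ is also a subgroup of $O(T^p)$.

\begin{proposition}\label{group}
\begin{enumerate}
\item $\Aut D^b(X)$ acts on $A$ through $G$, and $\Gamma_X\subset\Gamma(G)$.
\item Each $g\in G$ lies in $C_\X$ for some Picard preserving lift $\X$. If $g$ has order $n$, then $f_n(g)$ kills $T^p$ and $A$, and $\phi(n)$ divides $22-\rho$.
\item $G$ is finite and embeds in $\O_D^\times$. It has a normal Sylow $p$-subgroup $P$ with a cyclic complement. The group $P$ is cyclic or generalized quaternion.
\item If $G$ has an element of order $p^e$, then $\phi(p^e)$ divides $h$.
\end{enumerate}
\end{proposition}

\begin{proof}
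Lift an autoequivalence $\Phi$ by Proposition \ref{one}. By Theorem \ref{char0} it preserves the orientation, and it acts on $T(\X)$ with minimal polynomial $f_n$ for some $n$. Hence $f_n(\Phi)$ kills $T^p$, $H_+$ and $A\cong T(\X)^*/T(\X)$. In particular, $\Phi$ is trivial on one $T_\ell$, or on $H_+$, exactly when $n=1$, and then it is trivial on $A$. This proves (1) and (2), and shows that $G$ embeds in $D^\times$ and in each $GL(T_\ell)$.

The torsion group $G$ meets a torsion free open subgroup of $GL(T_\ell)$ trivially, so it is finite. The kernel $P$ of its map to the multiplicative group of the residue field of $\O_D$ is a $p$-group. The image is cyclic of order prime to $p$, so $P$ has a cyclic complement. Finite abelian subgroups of $D^\times$ are cyclic, so $P$ is cyclic or generalized quaternion. Finally, the degree of a subfield of $D$ divides $h$, which gives (4).
\end{proof}

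The finite subgroups of $D^\times$ were classified by Hewett \cite{He}. We will prove the few further facts about them that we need.

\begin{lemma}\label{stab}
Let $\X$ be a Picard preserving lift. Then $C_\X\subset G$, compatibly with the actions on $A$. An autoequivalence lifts to $\X$ if and only if its image in $G$ lies in $C_\X$.
\end{lemma}

\begin{proof}
We claim that every orientation preserving Hodge isometry $\gamma$ of the Mukai lattice of $X_{\bar K}$ is induced by an autoequivalence of $\X$, after a finite extension of $V$. By Lemmas \ref{lift} and \ref{moduli} there is an equivalence $\Psi:D^b(\Y)\to D^b(\X)$ with $v_\Psi=\gamma(0,0,1)$ and $\Y$ Picard preserving. It is untwisted because $v_\Psi\in I^1$. The isometry $\delta=\Psi^{-1}\gamma$ fixes $(0,0,1)$. It induces an isometry on $H^2=(0,0,1)^\perp/\Z(0,0,1)$ which respects the positive cones.

For $d\in\NS(Y)$ with $d^2=-2$, the reflection in $(0,d,-1)$ is a product of the reflections in the Mukai vectors of $\O$ and $\O(d)$. It thus comes from spherical twists on $\Y$. It fixes $(0,0,1)$ and acts on $H^2$ as the reflection in $d$. Modifying $\Psi$ by such twists, we may assume that $\delta$ respects the ample cones. After tensoring by a line bundle, $\delta$ also fixes $(1,0,0)$. Now (M2) proves the claim.

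Every $g\in C_\X$ extends to such a $\gamma$, because $O(\tN)\to O(A)$ is onto \cite[Theorem 1.14.2]{Ni} and a reflection in $U\subset\tN$ corrects the orientation. This gives the first assertion.

Suppose that $\Phi$ has image $g\in C_\X$. Then $\Phi|_{\tN}$ and $g$ glue to an orientation preserving Hodge isometry. By the claim we may assume, after extending $V$, that $\Phi$ acts trivially on $\ell$-adic cohomology. Lift it to $D^b(\X')\to D^b(\X)$. By (M2) the induced isometry comes from an isomorphism $\X'\cong\X$. Its reduction acts trivially on $H^2_{\acute et}(X,\Q_\ell)$, so it is the identity \cite[Theorem 1.4]{Ke}. Thus the original $\Phi$ lifts to $\X$ after a finite extension of $V$. Two $V$-points of $\mathcal S$ which agree after an extension are equal, so by the uniqueness in Lemma \ref{lift} it lifts over $V$. The converse is clear.
\end{proof}

\begin{corollary}\label{tame}
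Let $J\subset G$ be a subgroup containing $-1$, with $J/\{\pm1\}$ of order prime to $p$. Then $J\subset C_\X$ for some Picard preserving lift $\X$ over $W$.
\end{corollary}

\begin{proof}
By Lemma \ref{lift}, $\Aut D^b(X)$ acts on $\mathcal S$, and $\Phi$ fixes a lift exactly when it extends to it. By Lemma \ref{stab}, an autoequivalence with image $\pm1$ fixes all $W$-points. As $\mathcal S$ is formally smooth, it acts trivially. So $J/\{\pm1\}$ acts on $\mathcal S$. The extensions of a fixed $W_n$-point to $W_{n+1}$ form a nonempty affine space over $k$, on which this group acts by affine maps. Averaging gives a fixed extension, and in the limit a fixed $W$-point.
\end{proof}

\begin{proof}[Proof of Theorem \ref{auto}]
The first statement is Proposition \ref{one}. If $p\ge13$ or $h$ is odd, then $P\subset\{\pm1\}$ by Proposition \ref{group}(4) and $h\le10$. Apply Corollary \ref{tame} with $J=G$, and then Lemma \ref{stab}.
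\end{proof}

\section{Specializing Fourier-Mukai Partners in Every Characteristic}\label{count}

Until the proof of Theorem \ref{main}, $X$ has finite height. We write $b$ for the intersection form.

\begin{lemma}\label{four}
Suppose that $a,c\in G$ satisfy $c^2=-1$ and $cac^{-1}=a^{-1}$, and that the order $m\ge3$ of $a$ is a power of $p$. Then $22-\rho$, and the length of $A_\ell$ for each $\ell\ne p$, are divisible by $4$.
\end{lemma}

\begin{proof}
Over the unramified extension $\Z_\ell[\zeta_m]$, the lattice $T_\ell$ splits into eigenlattices $T_\zeta$ of $a$, where $\zeta$ runs through the primitive $m$-th roots of unity. The form $b$ pairs $T_\zeta$ with $T_{\zeta^{-1}}=cT_\zeta$. On $T_\zeta$ the form $b(x,cy)$ is nondegenerate, and it is alternating because $c^{-1}=-c$. So its elementary divisors come in pairs. Hence the rank of $T_\zeta$ and the number of generators of $T_\zeta^\vee/cT_\zeta$ are even. The contributions of $\zeta$ and of $\zeta^{-1}\neq\zeta$ are isomorphic through $c$, and the lemma follows.
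\end{proof}

\subsection{Picard Rank at Most Two}

\begin{proposition}\label{small}
If $\rho\le2$, then $\bar G\subset O(A)$ is cyclic.
\end{proposition}

\begin{proof}
If $\rho=1$, then $\phi(n)\mid21$ forces $G=\{\pm1\}$. Let $\rho=2$, so that $\phi(n)\mid20$ for the order $n$ of any element of $G$. We may assume that $G$ is not cyclic, hence not abelian.

\emph{Step 1: there are $a,c$ as in Lemma \ref{four}, with either $p=2$ and $m=4$, or $p=m\in\{3,11\}$ and $P=\langle a\rangle$.}

Let $p=2$. If $P$ were cyclic, its complement of odd order would centralize it and $G$ would be abelian. So $P$ contains a quaternion group $\langle a,c\rangle$ of order $8$.

Let $p$ be odd. The complement acts nontrivially on the cyclic group $P$, hence on its subgroup $\langle a\rangle$ of order $p$. In the complement choose $c$ not commuting with $a$, of prime power order $t^e$ as small as possible. Then $cac^{-1}=a^r$, with $r$ of order $t$ in $\F_p^\times$. Put $\varpi=a-1\in D$. Then
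$$c\varpi c^{-1}\varpi^{-1}=1+a+\dots+a^{r-1}.$$
Conjugation by $\varpi$ induces an automorphism of the residue field of $\O_D$. So the residue $z$ of $c$, which has order $t^e$, satisfies $z=rz^{p^j}$ for some $j$. In particular $z\notin\F_p$. As $ac^t$ has order $pt^{e-1}$, we have
$$t\mid p-1,\qquad t^e\nmid p-1,\qquad (p-1)\phi(t^{e-1})\mid20 .$$
This leaves $p\in\{3,11\}$, $t=2$, $r=-1$ and $e\in\{2,3\}$. If $e=3$, then $z^{p^j}=-z=z^5$, which is impossible as $p\equiv3\pmod 8$. So $e=2$ and $c^2=-1$. Finally $P=\langle a\rangle$, because $\phi(p^2)\nmid20$.

\emph{Step 2: the action on $A$.} The group $A$ has length at most $2$, so $A=A_p$ by Lemma \ref{four}. By Proposition \ref{group}(2), $a$ makes $A$ a module over $\O=\Z_p[\zeta_m]$, with uniformizer $\varpi=a-1$. The map $c$ is conjugate linear, with $c^2=-1$. Assume $A\neq0$. If $\dim_{\F_p}A/\varpi A=2$, then $\varpi A=pA\subset\varpi^2A$, and so $\varpi A=0$.

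For $p=3,11$ the dimension must be $2$, since $-1$ is not a square in $\F_p$. So $P$ acts trivially, and $\bar G$ is a quotient of the cyclic group $G/P$.

For $p=2$ there is also the case $A=\O/\varpi^n$. There $c$ is conjugation followed by multiplication by a unit of norm $-1$ modulo $\varpi^n$. Norms of units of $\Z_2[i]$ are $1$ modulo $4$, so $n\le2$. In both cases $2A=0$. Hence $N$ is $U(2)$ or $\langle2\rangle\perp\langle-2\rangle$, and $O(A)$ has order at most $2$.
\end{proof}

\subsection{Picard Rank at Least Three}

Here $\bar G$ need not be cyclic, as we shall see in Section \ref{twsec}. For every prime $\ell$ put $N_\ell=N\otimes\Z_\ell$. The map $O(N_\ell)\to O(A_\ell)$ is onto \cite[Theorem 1.9.5]{Ni}. Let $O'(A)$ be the group of isometries whose $\ell$-part is induced, for every $\ell$, by an element of $SO(N_\ell)$ of spinor norm $1$. It is a normal subgroup of $O(A)$ containing all squares.

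\begin{lemma}\label{spin}
Let $p=2$ and let $g,c\in G$ generate a quaternion group of order $8$. The action of $g$ on $A_\ell$ is induced by an element of $SO(N_\ell)$ whose spinor norm is $1$ if $\ell$ is odd, and is $1$ or $3$ if $\ell=2$.
\end{lemma}

\begin{proof}
Let $\ell$ be odd. The quaternion $\omega=\frac12(-1+g+c+gc)$ has norm one, so it acts on $T_\ell$ by an isometry. Both $\omega$ and $g\omega$ have order $3$. So $g=(g\omega)\omega^{-1}$ is a product of squares in $O(A_\ell)$, as required.

Let $\ell=2$. Choose a Picard preserving lift with $g\in C_\X$, and let $L$ be $T(\X)\otimes\Z_2$ with the sign of its form $b$ reversed. This is an even lattice with discriminant form $A_2$. Through $g$ it is a module over $\O=\Z_2[i]$, of even rank by Lemma \ref{four}. Put $\pi=1-i$. We have $b=\operatorname{Tr}\eta$ for a hermitian form $\eta$ with values in $\pi^{-2}\O$, and $\eta(x,x)=b(x,x)/2\in\Z_2$.

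The hermitian lattice $L$ is an orthogonal sum of modular lattices of rank one or two \cite[\S4]{Jac}. A $\pi^s$-modular summand $M$ has discriminant group $\pi^{-s-2}M/M$ with respect to $b$. Write $L=L'\perp L''$, where $L'$ collects the summands with $s\in\{-2,-1\}$. These have rank two, since $\eta(x,x)\in\Z_2$. So $L''$ has even rank over $\O$. The discriminant group of $L'$ is killed by $\pi$, so $g$ acts trivially on it. Its elements have integral square, since $b(x/\pi,x/\pi)=\eta(x,x)$.

Let $L'_1$ be the $\Z_2$-lattice obtained from $L'$ by removing its unimodular Jordan component, and put $L_1=L_1'\perp L''$. This lattice has discriminant form $A_2$. Its rank is the length of $A_2$, because $b(L'',L'')\subset2\Z_2$. On a hermitian line, multiplication by $i$ has determinant $1$ and spinor norm $2$. Hence $\mathrm{id}\perp g$ is an element of $SO(L_1)$ of spinor norm $1$ inducing $g$ on $A_2$.

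Now $N_2$ is the sum of a unimodular lattice and an even lattice $L_2$ with the same rank and discriminant form as $L_1$. By \cite[Theorem 1.9.1]{Ni}, $L_2\cong L_1$ unless $A_2$ has an orthogonal summand of order $2$. In that case there is exactly one other possibility for $L_2$, distinguished by its determinant. By the surjectivity of $O(N_2)\to O(A_2)$, the choice of an identification of discriminant forms does not matter. So we are done if $L_2\cong L_1$.

Otherwise $A_2$ has an element of order $2$ with nonintegral square. Its component in the discriminant group of $L''$ is $y/2$, with $y\in L''$ and $u=\eta(y,y)$ a unit. Then $\O y=\langle2u\rangle\perp\langle2u\rangle$ splits off $L''$, and $g$ interchanges the two generators of its discriminant group. Replace this summand by $\langle2u\rangle\perp\langle10u\rangle$, with basis $e_1,e_2$. This keeps the discriminant form and multiplies the determinant by $5$, so it turns $L_1$ into $L_2$. The product of the reflections in $e_1$ and in $e_1-e_2$ is integral and interchanges the two generators. Its spinor norm is $2u\cdot12u$, which is $6$ modulo squares. Using it in place of $g|_{\O y}$ changes the total spinor norm from $1$ to $3$.
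\end{proof}

\begin{proposition}\label{large}
The image of $G$ in $O(A)/O'(A)$ is generated by the image of one element of $2$-power order.
\end{proposition}

\begin{proof}
The target has exponent at most $2$, so the image is that of a Sylow $2$-subgroup. If this subgroup is cyclic we are done. Otherwise $p=2$ and it is generalized quaternion. It is then generated by two elements $g_1,g_2$ of order $4$, each lying in a quaternion group of order $8$. If neither has trivial image, both have spinor norm $3$ at $2$ in Lemma \ref{spin}. Then $g_1g_2$ has trivial image.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
\emph{Finite height.} If $\rho\le2$, let $g\in G$ generate $\bar G$ (Proposition \ref{small}). If $\rho\ge3$, take $g$ as in Proposition \ref{large}. Choose a Picard preserving lift with $g\in C_\X$. By Theorem \ref{char0}(3) and Propositions \ref{sp} and \ref{group}(1), it suffices to show that
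$$\Gamma(G)v=\Gamma(C_\X)v\qquad\text{for all }v\in I^1.$$
For $\rho\le2$ the two groups are equal.

Let $\rho\ge3$ and $\gamma\in\Gamma(G)$. Write $\bar\gamma=\bar g^{\,j}\varepsilon$ with $\varepsilon\in O'(A)$. As $v\in I^1$, we have $\tN=U\perp S$ with $v\in U$. The lattice $S$ is in the genus of $N$, so it is indefinite of rank at least $3$. By strong approximation for the spinor kernel \cite[104:4]{OM}, $\varepsilon$ is induced by some $\delta\in SO(S)$ of spinor norm $1$. Extend $\delta$ by the identity of $U$. Then $\delta\in O^+(\tN)$, and $\gamma\delta^{-1}\in\Gamma(C_\X)$ sends $v$ to $\gamma v$.

By Corollary \ref{tame} we can take $V=W$ if $g$ has order prime to $p$ in $G/\{\pm1\}$. This holds if $h$ is odd, and also if $p$ is odd and $\rho\ne2$. If $p$ is odd and $\rho=2$, it holds unless $p-1$ divides $20$.

\emph{Infinite height.} Here $\rho=22$ \cite{MP,KM,IIK}, and $A\cong(\Z/p)^{2\sigma}$ with $\sigma\le10$ \cite[Chapter 17]{Hu}. So there are $e_1,e_2\in N$ whose Gram determinant $d$ is prime to $p$. Since $N$ is unimodular at the primes dividing $d$, there are $e_3,e_4\in N$ whose Gram determinant is prime to $d$. On any sublattice containing $e_1,\dots,e_4$, the form has rank at least $2$ modulo every prime.

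Let $\Psi:D^b(Y)\to D^b(X)$ be an equivalence. A saturated sublattice of $N$ of rank at most $9$ containing an ample class extends to some lift of $X$ (\cite[Appendix A]{LO}, \cite[\S7]{Br}). Choose a lift carrying an ample class, the four $e_i$ and the three line bundles of Lemma \ref{lift}. By Theorem \ref{char0}(4), $X_{\bar K}$ is its own only partner. Lemma \ref{lift} and (M1) then give $Y\cong X$. Hence $\FM(X)=\{X\}$, as proved in \cite{LO} for odd $p$, and any one of these lifts has the required property.
\end{proof}

\section{Twisted Partners and Ramified Lifts}\label{twsec}

Our examples are obtained by shrinking the transcendental lattice. Let $Z$ be a K3 surface of finite height, let $\ell\ne p$ be a prime, and let $\alpha\in\Br(Z)[\ell]=\Hom(T_\ell(Z),\Z/\ell)$. The class $\alpha$ extends uniquely to an $\ell$-torsion class on every lift. The lattice $\tN(Z,\alpha)$ of twisted Mukai vectors \cite[\S3]{LMS} is even of signature $(2,\rho)$. For a Picard preserving lift $\mathcal Z$, its discriminant group is that of $\ker\alpha\subset T(\mathcal Z)$.

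\begin{lemma}\label{shrink}
Suppose that $\tN(Z,\alpha)$ contains $U$. Then there is a K3 surface $X$ of finite height with $T^p(X)=\ker\alpha\subset T^p(Z)$, such that every Picard preserving lift $\mathcal Z$ induces a Picard preserving lift $\X$ with $T(\X)=\ker\alpha\subset T(\mathcal Z)$ as Hodge lattices.
\end{lemma}

\begin{proof}
Let $e,f$ be a standard basis of $U$. Among the vectors $\pm(f+x-\frac12x^2e)$ with $x\in U^\perp$ there is one, $v$, of positive rank. It is isotropic and $\langle v,e\rangle=\pm1$. Let $X$ be the moduli space of stable $\alpha$-twisted sheaves with vector $v$, for a generic polarization. It is a fine moduli space. The proof of Lemma \ref{moduli}, with \cite{Li2} for the relative moduli space and \cite{Yo} for its generic fiber, shows that $X$ is a K3 surface and that $D^b(X)\simeq D^b(Z,\alpha)$. It has the same Picard rank as $Z$, so it has finite height.

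The proof of Lemma \ref{lift} applies with target $(\mathcal Z,\alpha)$. Indeed, the $\ell$-th power of the determinant of a twisted complex is a line bundle on $Z$. That power is unobstructed, hence so is the determinant, as $\ell\ne p$. We obtain a Picard preserving $\X$ with $D^b(\X)\simeq D^b(\mathcal Z,\alpha)$. On geometric generic fibers this gives $T(\X)=\ker\alpha$ \cite{Yo}, compatibly with the $\ell$-adic realizations of the fixed equivalence over $k$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{twisted}]
If $\bar G$ is cyclic, there is a Picard preserving lift with $\Gamma(C_\X)=\Gamma(G)\supset\Gamma_X$. Then $\spe$ is bijective by Proposition \ref{sp}. If $p\ge13$ or $h$ is odd, $G$ itself is cyclic by Theorem \ref{auto}. If $\rho\le2$ we use Proposition \ref{small}. If $p=11$ and $G$ is not cyclic, then $P\ne1$, so $h=10$ and again $\rho\le2$. This proves the first statement. For the second we proceed in three steps.

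\emph{Step 1.} We find $Z$ of finite height with $\rho\ge10$, with discriminant group of length at most $8$, and with a non-abelian subgroup $J\subset G_Z$ having an abelian subgroup of index $2$.

For $p=2,3$ let $Z$ be the Kummer surface of $E_1\times E_2$, where $E_1$ is an ordinary and $E_2$ a supersingular elliptic curve. This is a K3 surface also for $p=2$ \cite{Ka}. We have $T_\ell\otimes\Q=H^1(E_1)\otimes H^1(E_2)$ and $\rho=18$. So $\Aut(E_2)$ embeds in $G_Z$. Take for $J$ the quaternion group of order $8$ if $p=2$, and the dicyclic group of order $12$ if $p=3$.

For $p=5,7$ take the following elliptic K3 surfaces, where $\zeta^4=i^2=-1$:
$$\begin{array}{lll}
p=5:& y^2=x^3+(t^5-t)x,& c(x,y,t)=(\zeta^2x,\zeta^3y,-t),\\
p=7:& y^2=x^3+t^7-t,& c(x,y,t)=(-x,iy,-t).
\end{array}$$
The first has five fibers of type III and one of type III$^*$, so $\rho\ge14$. The second has a fiber of type II$^*$, so $N\supset U\perp E_8$. The bounds on $\rho$ and on the length follow.

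On the first surface $c$ acts on the $2$-form with order $8$. On the second, multiplying $x$ by a primitive cube root of unity acts with order $3$. On a supersingular K3 surface such an order divides $p^\sigma+1$ \cite[Theorem 2.1]{Ny}. As $8\nmid5^\sigma+1$ and $3\nmid7^\sigma+1$, both surfaces have finite height.

Let $a$ be the automorphism $t\mapsto t+1$. The quotient by $a$ is birational to the rational surface $y^2=x^3+sx$, respectively $y^2=x^3+s$. So $a$ has no invariants in $T_\ell$, and it has order $p$ in $G_Z$. Since $cac^{-1}=a^{-1}$, we can take for $J$ the image of $\langle a,c\rangle$.

\emph{Step 2.} Choose a prime $\ell>23$ with $\ell\equiv1\pmod{|J|}$ which does not divide the discriminant of $\NS(Z)$. The $\F_\ell[J]$-module $T_\ell(Z)/\ell$ is a sum of irreducibles of dimension at most $2$. So there is a $J$-stable sublattice $T'\subset T_\ell(Z)$ with quotient $\F_\ell^2$.

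We pass from $T_\ell(Z)$ to $T'$ in two steps of index $\ell$. In each step the twisted lattice has rank at least $12$. Its discriminant group has length at most $8$, since the $\ell$-part has order at most $\ell^4$. So it contains $U$ \cite[Corollary 1.13.5]{Ni}, and Lemma \ref{shrink} applies. We get $X$ with $T_\ell(X)=T'$.

Each $g\in J$ lies in $C_{\mathcal Z}$ for some Picard preserving lift $\mathcal Z$. It preserves $T(\X)\subset T(\mathcal Z)$, so $g\in C_\X\subset G_X$. Thus $G_X$ contains $J$ and is not cyclic.

\emph{Step 3.} From now on $N$, $A$ and $G$ belong to $X$. The group $G$ acts freely on $A_\ell\setminus\{0\}$. Indeed, an element fixed by some $g$ of order $n>1$ is killed by $f_n(1)$, which is $1$ or a prime less than $23$.

The subgroup $T_\ell(Z)/T'$ gives an isotropic element $x\in A$ of order $\ell$. Represent it by $w\in N^*$, so that $w^2\in2\Z$. Then $v=\ell\,(1,w,w^2/2)$ lies in $I$, and $v/\ell\in\tN^*$ has class $x$.

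Let $\X$ be any Picard preserving lift. Since $C_\X$ is cyclic, some autoequivalence $\Phi$ has image $g\notin C_\X$. The class of $\Phi(v)/\ell$ is $gx\notin C_\X x$. So $v$ and $\Phi(v)$ define different twisted partners of $X_{\bar K}$. By Proposition \ref{sp} they have the same reduction. Hence the surjection of finite sets $\spe$ is not injective.
\end{proof}

We end by showing that the extension of $W$ in Theorem \ref{main} is needed.

\begin{proposition}\label{ramified}
For $p=11$ there is a K3 surface $X$ of finite height such that $|\FM(X_{\bar K})|>|\FM(X)|$ for every Picard preserving lift over $W$.
\end{proposition}

\begin{proof}
Sch\"utt \cite{Sc} found a jacobian elliptic K3 surface $Z$ in characteristic $11$ with Picard rank $2$ and an automorphism $a$ of order $11$. It acts trivially on $\NS(Z)=U$, so it has order $11$ in $G_Z$ by \cite[Theorem 1.4]{Ke}. Take a prime $\ell>23$ with $\ell\equiv1\pmod{11}$, and a nonzero $\alpha\in\Br(Z)[\ell]$ with $a$-stable kernel. As $\NS(Z)$ is unimodular, $\alpha$ has a $B$-field orthogonal to it, and so $\tN(Z,\alpha)\supset U$. Lemma \ref{shrink} gives $X$ with $\rho=2$ and $|A|=\ell^2$. As in Steps 2 and 3 above, $a\in G_X$ and $11$ divides $|\bar G_X|$.

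Let $\X$ be a Picard preserving lift over $W$. By Lemma \ref{stab}, $C_\X$ is induced by autoequivalences over $W$. So it acts faithfully on the Hodge line by roots of unity in $W[1/p]$, and its order is prime to $11$.

The binary lattice $N$ is isotropic, so the order of $O(N)$ divides $4$. The stabilizer of $v=(0,0,1)$ in $O(\tN)$ acts on $A$ through $O(N)$. If specialization were injective, we would have $\Gamma_Xv\subset\Gamma(C_\X)v$, and hence $\bar G_X=\bar C_\X\cdot(\bar G_X\cap\overline{O(N)})$. The right hand side has order prime to $11$, a contradiction.
\end{proof}

\end{document}
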